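\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Linear relations for ranks and cranks]{Linear relations for ranks and cranks of partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 1944, Dyson discovered linear relations among the numbers of partitions with rank in given residue classes. Further relations for the rank and the crank were found by Garvan, Lewis and Santa-Gadea. We prove that these generate all such relations, for all moduli, including those which are only assumed to hold for infinitely many $n$. We also determine, with finitely many exceptions in total, all equalities $N(r,m,n)=N(s,m,n)$ with $m\le n$.
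\end{abstract}

\maketitle

\section{Introduction}
Dyson \cite{Dy} defined the rank of a partition by subtracting its number of parts from its largest part. Write $N(\nu,n)$ for the number of partitions of $n$ with rank $\nu$, and $N(r,m,n)$ for the number with rank congruent to $r$ modulo $m$. From tables, Dyson conjectured a collection of identities to the moduli $5$ and $7$, such as
$$N(1,5,5n+1)=N(2,5,5n+1).$$
These include refinements of Ramanujan's congruences for the partition function $p(n)$, and they were proved by Atkin and Swinnerton-Dyer \cite{ASD}.

The crank of Andrews and Garvan \cite{AG,G1} has counting functions $M(\nu,n)$ and $M(r,m,n)$, given by
$$\sum_{\nu,n}M(\nu,n)z^\nu q^n=\frac{(q;q)_\infty}{(zq,q/z;q)_\infty},$$
where $(z_1,\dots,z_i;q)_\infty=\prod_{j\ge0}(1-z_1q^j)\cdots(1-z_iq^j)$. Garvan \cite{G1,G2} found identities for the crank to the moduli $5,7,8,9,10$ and $11$. Lewis and Santa-Gadea \cite{L1,L2,LS,SG} found identities for the rank to the moduli $8$, $9$ and $12$, and others linking the two statistics (see also \cite{Mo}). Links to the moduli $5$ and $7$ come from comparing the dissections in \cite{ASD} and \cite{G1}, which contain the same products. Table \ref{tab} collects these results for $m\ne10,11$.

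\begin{table}[ht]
\small
$$\begin{array}{c|l|l}
m&n&\\ \hline
5&0\bmod5&N_2=M_1=M_2\\
&1&N_1=N_2=M_2,\quad M_0+M_1=2M_2\\
&2&N_0=N_2=M_0=M_1\\
&3&N_0=M_0=M_2\\
&4&N_0=N_1=N_2,\quad M_0=M_1=M_2\\ \hline
7&0\bmod7&N_2=N_3=M_1=M_2=M_3\\
&1&N_1=N_2=N_3=M_2=M_3,\quad M_0+M_1=2M_2\\
&2&N_0=N_3=M_0=M_1=M_3\\
&3&N_0=N_2=M_0=M_3,\quad N_1=N_3=M_1=M_2\\
&4&N_0=N_1=N_3=M_0=M_2=M_3\\
&5&N_0=N_1=N_2=N_3,\quad M_0=M_1=M_2=M_3\\
&6&N_0=M_0=M_2,\quad N_1=M_1=M_3\\ \hline
8&0\bmod4&N_2=N_4=M_1=M_3,\quad N_3=M_2\\
&1&N_1+N_2=N_3+N_4=M_0+M_1=M_3+M_4,\quad N_3=M_2\\
&2&N_0=N_2=M_1=M_3,\quad N_1=M_2\\
&3&N_0+N_1=N_2+N_3=M_0+M_1=M_3+M_4,\quad N_1=M_2\\ \hline
9&0\bmod3&N_3=N_4=M_1=M_2=M_4\\
&1&N_1+N_2=N_3+N_4=M_0+M_1=M_2+M_3=M_3+M_4\\
&2&N_0=N_4=M_0=M_3,\quad M_1=M_4\\ \hline
12&0\bmod2&N_2=N_5\\
&1&N_1=N_4
\end{array}$$
\caption{Known identities. Here $N_r=N(r,m,n)$ and $M_r=M(r,m,n)$.}\label{tab}
\end{table}

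The remaining identities are shortest in terms of roots of unity. With $e(x)=e^{2\pi ix}$, let
$$R_n(x)=\sum_\nu N(\nu,n)e(\nu x),\qquad C_n(x)=\sum_\nu M(\nu,n)e(\nu x).$$
In statements about $x=1/d$ we write $c_j=2\cos(2\pi j/d)$. According as $n\equiv0,\dots,4\pmod5$, the number $C_n(1/10)$ is a rational multiple of
\begin{equation}\label{ten}
1,\quad c_2,\quad c_2,\quad c_2^2,\quad 0.
\end{equation}
According as $n\equiv0,\dots,10\pmod{11}$, the number $C_n(1/11)$ is a rational multiple of
\begin{equation}\label{eleven}
\begin{gathered}
1,\quad c_1-1,\quad c_2,\quad 1+c_3,\quad 1+c_2+c_4,\quad c_2+c_4,\quad 0,\\
c_1+c_4,\quad 1+c_2+c_5,\quad 1+c_4,\quad c_3
\end{gathered}
\end{equation}
(see \cite{G1,BCCL}). When expanded in a basis of the cyclotomic field, these statements become linear relations among the $M(r,10,n)$ and among the $M(r,11,n)$. Finally, both statistics count all partitions, so that
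\begin{equation}\label{total}
N(0,1,n)=M(0,1,n).
\end{equation}
Those identities in Table \ref{tab} and \eqref{ten}--\eqref{total} which apply to a given $n$ will be called the \emph{classical identities at $n$}. They depend only on $n$ modulo $4620=4\cdot3\cdot5\cdot7\cdot11$.

Is this list complete? Another identity might involve a larger modulus, more terms, or a sparser set of $n$. The closest work we know concerns the comparison of two residue classes. Using asymptotic formulas of Bringmann \cite{Br}, Bringmann and Kane \cite{BK} found the sign of $N(r,m,n)-N(s,m,n)$ when $m$ is odd and $n$ is large in terms of $m$. Zapata Rol\'on \cite{ZR} obtained analogous results for the crank. As far as we are aware, the completeness question has remained undecided, and in this paper we answer it.

By a \emph{form} we mean an expression
\begin{equation}\label{form}
L(n)=\sum_{r\bmod m}\bigl(u_rN(r,m,n)+v_rM(r,m,n)\bigr)
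\end{equation}
with any modulus $m$ and complex constants $u_r,v_r$. Two forms are identified if they agree by virtue of the symmetry $r\mapsto-r$ and the splitting of residue classes into smaller ones.

\begin{thm}\label{main}
For every form $L$ there is an $n_0(L)$ with the following property. If $n\ge n_0(L)$, then $L(n)=0$ if and only if $L$ is a linear combination of the classical identities at $n$.
\end{thm}

Thus the zero set of a form is, up to a finite set, a union of residue classes modulo $4620$. For the comparison of two residue classes, the threshold can be made independent of the modulus.

\begin{thm}\label{mono}
There is an absolute constant $n_0$ such that for $n\ge n_0$ we have
\begin{align*}
N(0,m,n)&>N(1,m,n)>\dots>N(\lfloor m/2\rfloor,m,n)&&(13\le m\le n),\\
M(0,m,n)&>M(1,m,n)>\dots>M(\lfloor m/2\rfloor,m,n)&&(15\le m\le n).
\end{align*}
\end{thm}

\begin{thm}\label{equal}
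Apart from finitely many quadruples $(r,s,m,n)$, the solutions of
$$N(r,m,n)=N(s,m,n),\qquad 0\le r<s\le m/2,\quad m\le n,$$
are the following:
$$\begin{array}{c|l}
m=5&N_1=N_2\ (n\equiv1),\quad N_0=N_2\ (n\equiv2),\quad N_0=N_1=N_2\ (n\equiv4)\\ \hline
m=7&N_2=N_3\ (n\equiv0),\quad N_1=N_2=N_3\ (n\equiv1),\quad N_0=N_3\ (n\equiv2),\\
&N_0=N_2\text{ and }N_1=N_3\ (n\equiv3),\quad N_0=N_1=N_3\ (n\equiv4),\\
&N_0=N_1=N_2=N_3\ (n\equiv5)\\ \hline
m=8&N_2=N_4\ (n\equiv0),\quad N_0=N_2\ (n\equiv2)\\ \hline
m=9&N_3=N_4\ (n\equiv0),\quad N_0=N_4\ (n\equiv2)\\ \hline
m=12&N_2=N_5\ (n\equiv0),\quad N_1=N_4\ (n\equiv1).
\end{array}$$
The congruences are modulo $5,7,4,3$ and $2$, respectively.
\end{thm}

Some upper bound on $m$ is needed here, since $N(r,m,n)=0$ for $n\le r\le m/2$. We do not compute the thresholds or the exceptional quadruples.

To prove Theorem \ref{main} we split a form into pieces indexed by orders of roots of unity, and use the classical identities to remove the orders $2$, $3$ and $4$. The growth of each remaining piece is governed by the poles of a generalized Lambert series. Each piece is either a combination of classical identities or has an exact rate of exponential growth, and no two of these rates agree. For Theorem \ref{mono} we need the same asymptotics uniformly in the modulus. In the transitional range $m\asymp\sqrt n$, the sign is decided by the zeros of an elliptic function.

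Section 2 fixes notation and recalls the generating functions. Section 3 restates the classical identities at roots of unity and evaluates some trigonometric sums. The two analytic lemmas are proved in Section 4, and the theorems in Section 5.

The argument also suggests why the rank has identities for just these moduli. The coefficient $R_n(1/d)$ contains a term of size about $p(n)^{1/d}$ and, for $d>6$, another of size about $p(n)^{1-6/d}$. The exponent $1-6/d$ is the reciprocal of a positive integer exactly when $d=7,8,9$ or $12$.

\section{Preliminaries}
We treat the two statistics together by means of a parameter $a$, equal to $3$ for the rank and $1$ for the crank. Put $F_{3,n}=R_n$ and $F_{1,n}=C_n$. These are real, even functions of $x\in\mathbb R/\Z$. For $x\notin\Z$ we have \cite{ASD,G1}
\begin{equation}\label{gen}
F_a(x;q):=\sum_{n\ge0}F_{a,n}(x)q^n=\frac{1-e(x)}{(q;q)_\infty}\sum_{j\in\Z}\frac{(-1)^jq^{j(aj+1)/2}}{1-e(x)q^j}.
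\end{equation}
Let $\nabla_jp(y)=p(y)-p(y-j)$, with $p(y)=0$ for $y<0$. Then for $\nu\ge0$ and $n\ge1$ the number $N(\nu,n)$ or $M(\nu,n)$ equals
\begin{equation}\label{diff}
\sum_{j\ge1}(-1)^{j-1}\nabla_jp\bigl(n-j(aj-1)/2-j\nu\bigr).
\end{equation}

Let $(h,k)=1$ and $q=e(h/k)e^{-t}$, with $\re t>0$. The transformation law of the eta function \cite[Chapter 5]{An} is
\begin{equation}\label{eta}
\frac1{(q;q)_\infty}=e^{\pi is(h,k)}\sqrt{\frac{kt}{2\pi}}\,\exp\Bigl(\frac{\pi^2}{6k^2t}-\frac t{24}\Bigr)\frac1{(q';q')_\infty},
\end{equation}
where $s(h,k)$ is the Dedekind sum and $|q'|=\exp(-4\pi^2k^{-2}\re(1/t))$. Throughout,
$$A=n-\tfrac1{24},\qquad \mu=\pi\sqrt{2A/3},$$
and $\|x\|$ is the distance from $x$ to $\Z$. The first term of the Hardy--Ramanujan formula, whose error is $O(e^{\mu/2})$, gives
\begin{equation}\label{HR}
p(n)\sim\frac{e^\mu}{4\sqrt3\,n},\qquad \nabla_1^3p(n)\sim\Bigl(\frac{\pi}{\sqrt{6n}}\Bigr)^3p(n).
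\end{equation}

By orthogonality, the form \eqref{form} may be written
$$L(n)=\sum_{x\in\Q/\Z}\bigl(U(x)R_n(x)+V(x)C_n(x)\bigr).$$
Here $U(x)=\frac1m\sum_ru_r\cos2\pi rx$ if $mx\in\Z$, $U(x)=0$ otherwise, and $V$ is defined likewise from the $v_r$. Two forms are identified precisely when they have the same pair $(U,V)$.

Let $L_d^R$ and $L_d^C$ be the sums of the rank terms and the crank terms in which $x$ has exact denominator $d$, and let $L_d=L_d^R+L_d^C$. If $L$ is \emph{rational}, meaning that $u_r,v_r\in\Q$, then the values of $U$ at these $x$ are Galois conjugates, as are those of $V$. Hence
\begin{equation}\label{trace}
L_d^R(n)=\operatorname{Tr}\bigl(U(1/d)R_n(1/d)\bigr),\qquad L_d^C(n)=\operatorname{Tr}\bigl(V(1/d)C_n(1/d)\bigr),
\end{equation}
the trace being from $\Q(e(1/d))$ to $\Q$. These are again rational forms.

\section{Identities at roots of unity}
In this section $n$ lies in a fixed residue class modulo $4620$. A form is called \emph{classical} if it is a linear combination of the classical identities for that class, and $L\equiv L'$ means that $L-L'$ is classical.

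\begin{lem}\label{reduce}
Every rational form is congruent to a rational form with $L_2=L_3=L_4=0$.
\end{lem}

\begin{proof}
Each row of Table \ref{tab} with $m=8$ amounts to four identities. One involves only ranks, and has $U(1/2)=0\ne U(1/4)$. One involves only cranks, and has $V(1/2)=V(1/4)=0$. The other two are mixed. We may choose them so that $8(V(1/2),V(1/4))$ equals $(1,-1)$ for the first, and equals $(-1,0)$ or $(0,1)$ for the second according as $n$ is even or odd.

Each row with $m=9$ also amounts to four identities: one for ranks with $U(1/3)\ne0$, two for cranks with $V(1/3)=0$, and a mixed one with $V(1/3)\ne0$. The identity with $m=12$ has $U(1/2)\neq0$ and $V=0$.

Use the mixed identities to remove $V(1/2)$, $V(1/4)$ and $V(1/3)$. Then use the rank identities with $m=12$, $8$ and $9$, in that order, to remove $U(1/2)$, $U(1/4)$ and $U(1/3)$. No step disturbs an earlier one.
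\end{proof}

\begin{lem}\label{normal}
For $d\in\{5,7,8,9,10,11\}$ there are a rational form $\gamma_d$ and a number $\beta_d\in\Q(e(1/d))$ such that
$$C_n(1/d)\equiv\beta_d\gamma_d(n).$$
We have $\beta_d=0$ exactly when $n\equiv4\pmod5$ and $d\in\{5,10\}$, when $n\equiv5\pmod7$ and $d=7$, or when $n\equiv6\pmod{11}$ and $d=11$. In these cases we take $\gamma_d=0$.

For $d=5,7$ we have $R_n(1/d)\equiv\beta_d'\gamma_d(n)$ with $\beta_d'\in\Q(e(1/d))$, except when
\begin{equation}\label{five}
(d,\,n\bmod d)=(5,0),\ (5,3),\ (7,0),\ (7,2),\ (7,6).
\end{equation}
In these five cases there is a rational form $\varepsilon_d$ such that
$$R_n(1/d)\equiv C_n(1/d)+(c_j-c_{j+1})\varepsilon_d(n),$$
with $j=0,1,0,1,2$, respectively.
\end{lem}

\begin{proof}
For $d\le9$ we substitute Table \ref{tab} into $C_n(1/d)=\sum_rM_re(r/d)$. Taking the rows in order, the values of $\beta_d$ are
$$\begin{array}{ll}
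d=5:&1,\ \ c_1-1,\ \ c_2,\ \ 1+c_2,\ \ 0,\\
d=7:&1,\ \ c_1-1,\ \ c_2,\ \ 1+c_3,\ \ -c_1,\ \ 0,\ \ -1-c_2,\\
d=8:&1,\ \ c_1-1,\\
d=9:&1,\ \ c_1-1,\ \ c_2.
\end{array}$$
Using \eqref{total} as well, we find $\beta_5'=1,c_1,0$ for $n\equiv1,2,4\pmod 5$, and $\beta_7'=1,1+c_2,-c_2,0$ for $n\equiv1,3,4,5\pmod7$. In the cases \eqref{five}, the table and \eqref{total} show that the vector $(N_r-M_r)_{0\le r<d/2}$ is a multiple of
$$(2,-1,0),\quad(0,1,-1),\quad(2,-1,0,0),\quad(0,1,-1,0),\quad(0,0,1,-1),$$
respectively. The multiplier is $\varepsilon_d(n)$.

For $d=10,11$ the lemma restates \eqref{ten} and \eqref{eleven}. We include the short derivation of \eqref{ten} in the shape given. For $\eta=-e(1/10)$, a primitive fifth root of unity,
$$F_1(1/10;q)=\frac{T(q)T(q^2)}{(q^{10};q^{10})_\infty},\qquad T(q)=(q,\eta q,q/\eta;q)_\infty.$$
The triple product identity gives
$$T(q)=\sum_{j\ge0}(-1)^j(\eta^{-j}+\dots+\eta^j)q^{j(j+1)/2}=f(q^5)+c_2\,q\,g(q^5)$$
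with $f,g\in\Z[[q]]$. Multiplying out yields \eqref{ten}.
\end{proof}

The growth of $\gamma_d$ and $\varepsilon_d$ will be expressed by the sums
\begin{equation}\label{B}
B_a(d,n)=B^*+\sum_{\substack{0<h<d/2\\(h,d)=1}}\frac{\sin(\pi hb/d)}{\sin(\pi b/d)}\cos\pi\Bigl(\frac12+b+s(h,d)+\frac{ahb^2-2hn}d\Bigr).
\end{equation}
Here $hb\equiv\pm1\pmod d$, and the summand does not depend on the choice of $b$. We put $B^*=\sqrt d\sin(\pi/d)$ if $(a,d)=(3,7)$ or $(1,11)$, and $B^*=0$ otherwise.

\begin{lem}\label{sums}
\textup{(i)} If $\beta_d\ne0$, then $B_1(d,n)\ne0$.

\textup{(ii)} The numbers $B_1(6,n)$ and $B_3(6,n)$ are linearly independent over $\Q$.

\textup{(iii)} In each case \eqref{five}, the number
$$\tau=\frac{\beta_d\,(B_3(d,n)-B_1(d,n))}{(c_j-c_{j+1})\,B_1(d,n)}$$
is irrational.
\end{lem}

\begin{proof}
In increasing order of $h$, the Dedekind sums in \eqref{B} are
\begin{gather*}
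d=5:\ \tfrac15,0;\qquad d=6:\ \tfrac5{18};\qquad d=7:\ \tfrac5{14},\tfrac1{14},-\tfrac1{14};\qquad d=8:\ \tfrac7{16},\tfrac1{16};\\
d=9:\ \tfrac{14}{27},\tfrac4{27},-\tfrac4{27};\qquad d=10:\ \tfrac35,0;\qquad d=11:\ \tfrac{15}{22},\tfrac5{22},\tfrac3{22},\tfrac3{22},-\tfrac5{22}.
\end{gather*}
Substitution gives the following values of $B_1(d,n)$, each with error less than $0.01$. A star marks a class with $\beta_d=0$.
{\small
$$\setlength{\arraycolsep}{3pt}
\begin{array}{c|rrrrrrrrrrr}
d\backslash n&0&1&2&3&4&5&6&7&8&9&10\\ \hline
5&1.54&-.36&-.95&-.22&*\\
7&1.90&.38&-.54&-.68&-.85&*&-.21\\
8&1.39&.49&.28&-.33&-1.39&-.49&-.28&.33\\
9&1.69&.82&.60&-.50&-.77&-.36&-1.19&-.05&-.24\\
10&1.12&1.12&.43&.43&*&-1.12&-1.12&-.43&-.43&*\\
11&2.94&1.37&2.03&1.51&.80&.67&*&.41&.02&.28&.24
\end{array}$$}%
This proves (i).

Next, $B_1(6,n)=\cos\frac{(1+6n)\pi}{18}$ and $B_3(6,n)=\cos\frac{(5-6n)\pi}{18}$. These are nonzero Galois conjugates, so by taking norms a rational ratio would have to be $\pm1$. This is impossible because $1+6n\not\equiv\pm(5-6n)\pmod{18}$, and (ii) follows.

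For (iii) we evaluate \eqref{B} exactly, using $c_ic_j=c_{i+j}+c_{i-j}$. When $d=7$ we also use
$$\frac{\sin(\pi/7)}{\sin(3\pi/7)}=-c_2,\qquad\frac{\sin(\pi/7)}{\sin(2\pi/7)}=1+c_2,\qquad 2\sqrt7\sin\frac\pi7=2c_1-c_3-2.$$
With $\phi=(1+\sqrt5)/2$ and $w=2\sin(2\pi/5)$, the result is
$$\begin{array}{c|c|c|c}
(d,\,n\bmod d)&2B_1&2B_3&\tau\\ \hline
(5,0)&\phi w&\phi^{-3}w&-\phi^{-1}\\
(5,3)&-\phi^{-3}w&-\phi w&-\phi\\
(7,0)&2-c_3&5c_1-3&-2-c_3\\
(7,2)&2c_2-c_3-2&3c_1-2c_3-2&2+c_2\\
(7,6)&2c_1-2c_2+c_3-2&3c_1+c_2-2c_3-4&2+c_1
\end{array}$$
Every entry of the last column is irrational.
\end{proof}

\section{Two lemmas}
The lemmas of this section follow the approach of Dragonette \cite{Dr} and Andrews \cite{An66} for $R_n(1/2)$, which Bringmann \cite{Br} extended to roots of unity of odd order. We can accept larger error terms, but we need all orders and uniformity in $x$, so we give full proofs.

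\begin{lem}\label{pole}
Fix coprime $h,k$ and $K\ge1$. Let $q=e(h/k)e^{-t}$, where $t\to0$ with $|\im t|\le K\re t$, and let $x\notin\Z$. If $\|kx\|<1/(2a)$, choose $b\in\Z$ and $y\equiv x+hb/k\pmod 1$ with $k|y|=\|kx\|$. Then
\begin{equation}\label{poleeq}
F_a(x;q)=\Omega\sqrt{\frac{2\pi}t}\;\frac{\exp\Bigl(\dfrac{\pi^2(1+12ak^2y^2)}{6k^2t}-\dfrac t{24}\Bigr)}{\sin\bigl(\pi(b-2\pi iy/t)/k\bigr)}+O(|t|^{-1}),
\end{equation}
where
$$\Omega=\frac{(-1)^b(1-e(x))}{2\sqrt k}\,e\Bigl(\frac{s(h,k)}2+\frac{hb(ab+1)}{2k}-\frac y2\Bigr).$$
If $\|kx\|\ge1/(2a)$, then $F_a(x;q)=O(|t|^{-1})$. The estimates are uniform in $x$.
\end{lem}

\begin{proof}
Put $\chi(j)=(-1)^je(hj(aj+1)/(2k))$. Since $a$ is odd and $(h,k)=1$, we have $\chi(j+k)=-\chi(j)$. The sum in \eqref{gen} is therefore
$$\sum_{b\bmod k}\chi(b)\sum_{l\in\Z}(-1)^lg_b(b+kl),\qquad g_b(u)=\frac{e^{-atu^2/2}}{e^{tu/2}-e(x+hb/k)e^{-tu/2}}.$$
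The inner sum is the sum of the residues of
$$G_b(u)=\frac{\pi g_b(u)}{k\sin(\pi(u-b)/k)}$$
at the points of $b+k\Z$. The other poles of $G_b$ are $u=2\pi iy/t$ with $y\equiv x+hb/k\pmod1$. They are simple because $x\notin\Z$, and the negative of the residue at such a pole is
\begin{equation}\label{res}
\frac{\pi}{kt}\cdot\frac{e^{2\pi^2ay^2/t}\,e(-y/2)}{\sin\bigl(\pi(b-2\pi iy/t)/k\bigr)}.
\end{equation}

Let $u^*=\pi i/(akt)$. We integrate $G_b$ around a horizontal strip with edges $\im u=\pm(\im u^*-\delta_\pm)$. The imaginary parts of the poles of $g_b$ are spaced $2\pi\re(1/t)$ apart, so we may choose $\delta_\pm\in\{0,2\}$ to keep both edges at distance at least $1$ from them. On the edges, the denominator of $g_b$ is then $\gg|t|$ in absolute value. Completing the square gives
$$G_b(u)\ll|t|^{-1}\bigl|e^{-atu^2/2\pm\pi iu/k}\bigr|=|t|^{-1}\bigl|e^{-at(u\mp u^*)^2/2}\bigr|\,\bigl|e^{-\pi^2/(2ak^2t)}\bigr|.$$
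As $a\le3$, the integrals are $O(|t|^{-3/2}|e^{-\pi^2/(6k^2t)}|)$.

The poles of $g_b$ inside the strip have $|y|<1/(2ak)$. A pole with $|y|<1/(2ak)$ which lies outside is within $O(1)$ of $\pm u^*$, so \eqref{res} satisfies the same bound as the integrals and may be included. As $b$ varies modulo $k$, the numbers $ky$ run once through $kx+\Z$. Hence there is exactly one such pole if $\|kx\|<1/(2a)$, and none otherwise.

It remains to multiply by $1-e(x)$ and by \eqref{eta}. Estimating \eqref{gen} term by term gives
\begin{equation}\label{trivial}
(q;q)_\infty F_a(x;q)\ll(1-|q|)^{-2}
\end{equation}
uniformly in $x$. Thus replacing $(q';q')_\infty$ by $1$ causes an exponentially small error, and the lemma follows.
\end{proof}

When $\theta=\|kx\|<1/(2a)$, define
\begin{equation}\label{lambda}
\lambda_{k,l}(x)=\frac1k\sqrt{1+12a\theta^2-12(2l+1)\theta}
\end{equation}
for those integers $l\ge0$ which make the radicand positive. If $\theta=0$, only $l=0$ is allowed.

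\begin{lem}\label{coef}
Let $x\notin\Z$ and $K\ge2$. There are numbers $\alpha_{h,k,l}$, independent of $n$, and an absolute constant $C$ such that
\begin{equation}\label{coefeq}
F_{a,n}(x)=\frac1{\sqrt{2A}}\sum_{\lambda_{k,l}(x)>1/K}\ \sum_{\substack{h\bmod k\\(h,k)=1}}\alpha_{h,k,l}\,e(-hn/k)\,e^{\lambda_{k,l}(x)\mu}+O(n^Ce^{\mu/K}).
\end{equation}
For $k=1$ we have $\alpha_{0,1,l}=2\sin\pi\|x\|$. If $x\equiv-hb/k\pmod1$, then
\begin{equation}\label{alpha}
\alpha_{h,k,0}=\frac{i(-1)^b}{\sqrt k}\,e^{\pi i(s(h,k)+ahb^2/k)}\,\frac{\sin(\pi hb/k)}{\sin(\pi b/k)}.
\end{equation}
When $K=2$, the error in \eqref{coefeq} is uniform in $x$.
\end{lem}

\begin{proof}
If $y\ne0$, expand the reciprocal of the sine in \eqref{poleeq} as a geometric series. In all cases the main term becomes
\begin{equation}\label{expand}
\sqrt{2\pi/t}\;e^{-t/24}\sum_l\alpha_{h,k,l}\,e^{\pi^2\lambda_{k,l}^2/(6t)},
\end{equation}
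where for the moment $\lambda_{k,l}^2$ may be nonpositive. The stated values of $\alpha$ are read off from $\Omega$.

Apply Cauchy's formula on the circle $|q|=e^{-t_0}$, with $t_0=\pi/(K\sqrt{6A})$. This choice gives
$$At_0=\frac{\pi^2}{6K^2t_0}=\frac\mu{2K}.$$
The major arcs are $q=e(h/k)e^{-t}$ with $k<K$ and $|\im t|\le Kt_0$.

By Dirichlet's theorem, any point of the circle can be written $e(h/k)e^{-t}$ with $k\le t_0^{-1/2}$ and $k|\im t|\le2\pi t_0^{1/2}$. Then $k^{-2}\re(1/t)\ge(1+4\pi^2)^{-1}$, so $1/(q';q')_\infty$ is bounded. Off the major arcs we also have $k^{-2}\re(1/t)\le1/(K^2t_0)$. By \eqref{eta} and \eqref{trivial}, these points contribute $O(n^Ce^{\mu/K})$.

On a major arc, the error in \eqref{poleeq} and the terms of \eqref{expand} with $\lambda_{k,l}^2\le K^{-2}$ contribute within the same bound. For each other term we extend the path from $t_0\pm iKt_0$ horizontally to the left. On the added lines $\re(1/t)\le1/(K^2t_0)$, so the error is again acceptable. Hankel's formula
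$$\frac1{2\pi i}\int\sqrt{\frac{2\pi}t}\,e^{At+\pi^2\lambda^2/(6t)}\,dt=\frac{2\cosh\lambda\mu}{\sqrt{2A}}$$
now gives \eqref{coefeq}.

If $K=2$, only $k=1$ occurs. The number of terms retained is $O(1/\|x\|)$, and each has $\alpha\ll\|x\|$. The discarded geometric tail has the bounded factor $\|x\|/(1-|e^{-4\pi^2\|x\|/t}|)$. All of the errors are therefore uniform in $x$.
\end{proof}

\section{Proofs of Theorems \ref{main}, \ref{mono} and \ref{equal}}

\begin{proof}[Proof of Theorem \ref{main}]
A combination of classical identities at $n$ certainly vanishes at $n$. For the converse, expand the coefficients of $L$ in a $\Q$-basis of their span. Since the counting functions are integers, this reduces us to rational $L$. We may also fix the class of $n$ modulo $4620$ and, by Lemma \ref{reduce}, assume that $L_2=L_3=L_4=0$. Then $L$ is the sum of finitely many of the pieces
\begin{equation}\label{pieces}
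L_1,\qquad L_5,\ L_6,\ L_7,\qquad L_d^R\ \ (d\ge8),\qquad L_d^C\ \ (d\ge8).
\end{equation}
Say that a piece has \emph{exponent} $\lambda$ if its absolute value is $e^{(\lambda+o(1))\mu}$ as $n\to\infty$ in the fixed class. We show that every piece which is not classical has an exponent.

First, $L_1=(U(0)+V(0))p(n)$. It is either a multiple of \eqref{total} or has exponent $1$.

Next let $x$ have denominator $d>1$. For each $k$, either $d\mid k$ and $\lambda_{k,0}=1/k$, or else $\|kx\|\ge1/d$. The radicand in \eqref{lambda} decreases in $l$ and in $\theta\in(0,1/(2a))$. So the largest $\lambda_{k,l}(x)$ with $d\nmid k$ occurs only for $k=1$, $l=0$, $x=\pm1/d$. For the rank and the crank, respectively, it equals
$$\rho_d=1-\frac6d\quad(d\ge7),\qquad \sigma_d=\frac{\sqrt{(d-6)^2-24}}d\quad(d\ge11).$$
For smaller $d$ there are no terms with $d\nmid k$. Now $\rho_d>1/d$ for $d\ge8$, and $\sigma_d>1/d$ for $d\ge12$. By Lemma \ref{coef} with $K$ large, and by \eqref{trace}, a nonzero $L_d^R$ with $d\ge8$ satisfies
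$$L_d^R(n)\sim4U(1/d)\sin(\pi/d)\,\frac{e^{\rho_d\mu}}{\sqrt{2A}}.$$
It thus has exponent $\rho_d$. Likewise a nonzero $L_d^C$ with $d\ge12$ has exponent $\sigma_d$.

For the remaining pieces, note that $\rho_7=1/7$ and $\sigma_{11}=1/11$. Pairing $h$ with $d-h$ in \eqref{coefeq} and \eqref{alpha} gives
\begin{equation}\label{small}
F_{a,n}(1/d)=\Bigl(\frac{2B_a(d,n)}{\sqrt d}+o(1)\Bigr)\frac{e^{\mu/d}}{\sqrt{2A}}
\end{equation}
for $a=3$, $5\le d\le7$, and for $a=1$, $5\le d\le11$. Since $U(1/6)$ and $V(1/6)$ are rational, Lemma \ref{sums}(ii) shows that a nonzero $L_6$ has exponent $1/6$.

By \eqref{trace} and Lemma \ref{normal}, each of $L_5,L_7,L_8^C,\dots,L_{11}^C$ is congruent to a rational multiple of the corresponding $\gamma_d$, or, in the cases \eqref{five}, to a rational combination of $\gamma_d$ and $\varepsilon_d$. If $\beta_d=0$, the piece is classical. Otherwise $\gamma_d(n)=C_n(1/d)/\beta_d$ has exponent $1/d$, by \eqref{small} and Lemma \ref{sums}(i). In the cases \eqref{five}, formula \eqref{small} gives $\varepsilon_d(n)/\gamma_d(n)\to\tau$, and $\tau$ is irrational. Hence each of these pieces is classical or has exponent $1/d$.

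The possible exponents of the pieces \eqref{pieces} are therefore
$$1,\qquad \tfrac15,\tfrac16,\dots,\tfrac1{11},\qquad\rho_d\ \ (d\ge8),\qquad\sigma_d\ \ (d\ge12).$$
They are pairwise distinct. Indeed, the last two sequences are strictly increasing and lie in $[1/4,1)$. Moreover, for $d\ge12$ the integer $(d-6)^2-24$ is a square only when $d=13$, and $\sigma_{13}=5/13$ is not of the form $1-6/d$.

If some piece is not classical, then the one with the largest exponent dominates the others, and $L(n)\ne0$ for all large $n$ in the class. There are finitely many classes, so the theorem is proved.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mono}]
For $0\le r\le m/2-1$, let $D$ be $N(r,m,n)-N(r+1,m,n)$ or the corresponding crank difference. Suppose that $D\le0$ along a sequence of triples $(r,m,n)$ in the stated range, with $n\to\infty$. We pass to subsequences freely.

\emph{Suppose first that $r/\sqrt n\to\infty$.} Let $\Delta(\nu)$ be $N(\nu,n)-2N(\nu+1,n)+N(\nu+2,n)$, or its crank analogue. Using the symmetry $\nu\mapsto-\nu$ and telescoping, we get
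\begin{equation}\label{tele}
D=\sum_{i\ge0}\ \sum_{\nu=r+im}^{m-r-2+im}\Delta(\nu).
\end{equation}
By \eqref{diff},
$$\Delta(\nu)=\sum_{j\ge1}(-1)^{j-1}\nabla_j^3p(y_j),\qquad y_j=n-j(aj-1)/2-j\nu.$$
Here $\nabla_j^3p(y_j)$ is a sum of $j^3$ values $\nabla_1^3p(y)$ with $y\le y_j\le y_1-(j-1)\nu$. Let $r\le\nu\le3n/4$. Since $\pi/\sqrt6>1$, formula \eqref{HR} gives
$$|\nabla_1^3p(y)|\ll e^{-(y_1-y)/\sqrt n}\,\nabla_1^3p(y_1)\qquad(y\le y_1).$$
It follows that $\Delta(\nu)\sim\nabla_1^3p(y_1)>0$, uniformly in this range. In particular $\Delta(r)\gg n^{-5/2}e^{\mu/\sqrt2}$, as $r\le n/2$. The terms of \eqref{tele} with $\nu>3n/4$ total $O(ne^{\mu/2})$. So $D>0$, a contradiction.

\emph{We may now assume that $r=O(\sqrt n)$.} For $0<x\le1/2$ put
$$E(x)=\sum_{\lambda_{1,l}(x)>1/2}e^{(\lambda_{1,l}(x)-1)\mu}.$$
From \eqref{lambda} we have $\lambda_{1,l}(x)\le1-6(2l+1)x$, and for fixed $l$ the difference is $O(x^2)$. Consequently
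\begin{equation}\label{E}
0\le E(x)\le\frac1{2\sinh6\mu x},\qquad E(x)\to\frac1{2\sinh\xi}\ \text{ if }\ 6\mu x\to\xi\in(0,\infty).
\end{equation}
For the moduli in the theorem, \eqref{lambda} also gives
\begin{equation}\label{lower}
\lambda_{1,0}(1/m)\ge\max(1-8/m,\ \lambda^*),\qquad\lambda^*=\sqrt{57}/15>1/2.
\end{equation}

Set $z=(2r+1)\pi/m\in[\pi/m,\pi-\pi/m]$ and $\kappa=6\mu/m$. Orthogonality and the uniform case of Lemma \ref{coef} yield
$$D=\frac2m\sum_{j=1}^{m-1}\sin\frac{\pi j}m\,\sin jz\;F_{a,n}(j/m)=\frac{8e^\mu\sin z}{m\sqrt{2A}}\,S+O(n^Ce^{\mu/2}),$$
where
$$S=\sum_{1\le j<m/2}\sin^2\frac{\pi j}m\cdot\frac{\sin jz}{\sin z}\cdot E(j/m).$$
As $\sin z\ge1/n$, we reach a contradiction once we show that
\begin{equation}\label{goal}
S\gg n^{-2}e^{(\lambda^*-1)\mu}.
\end{equation}
By \eqref{E}, the $j$th term of $S$ has absolute value at most
\begin{equation}\label{dom}
\sin^2\frac\pi m\cdot\frac{j^3}{2\sinh\kappa j}.
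\end{equation}
There are three cases.

(a) Let $\kappa\to\infty$. By \eqref{lower}, $E(1/m)\ge e^{-4\kappa/3}$. By \eqref{dom}, the terms with $j\ge2$ total $O(\sin^2(\pi/m)e^{-2\kappa})$. Hence $S\sim\sin^2(\pi/m)E(1/m)$, and \eqref{lower} gives \eqref{goal}.

(b) Let $\kappa\to\kappa_0\in(0,\infty)$ and $z\to z_0\in[0,\pi]$. By \eqref{E}, \eqref{dom} and dominated convergence,
$$\frac{2m^2}{\pi^2}S\to\lim_{z\to z_0}\frac{f(z)}{\sin z},\qquad f(z)=\sum_{j\ge1}\frac{j^2\sin jz}{\sinh\kappa_0j}.$$
Let $\psi(w)=w(1+w)/(1-w)^3$. Expanding $1/\sinh\kappa_0j$ and using $\psi(1/w)=-\psi(w)$, we find
$$f(z)=-i\sum_{l\in\Z}\psi\bigl(e^{iz-(2l+1)\kappa_0}\bigr).$$
So $f$ is an odd elliptic function with periods $2\pi$ and $2i\kappa_0$, whose only pole modulo periods is a triple one at $i\kappa_0$. It vanishes at the other half-periods $0$, $\pi$ and $\pi+i\kappa_0$. These must be all of its zeros, and they are simple. Thus $f(z)/\sin z$ is continuous and nonzero on $[0,\pi]$. It is positive because $\int_0^\pi f(z)\sin z\,dz>0$, and \eqref{goal} follows.

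(c) Let $\kappa\to0$. Since $r=O(\sqrt n)$, we may assume that $z/\kappa\to y\in[0,\infty)$. Now $S$ is a Riemann sum in $\xi=\kappa j$, and \eqref{E} and \eqref{dom} give
$$\frac{2\kappa^4m^2}{\pi^2}S\to\int_0^\infty\frac{\xi^2\sin y\xi}{y\sinh\xi}\,d\xi=\frac{\pi^3\tanh(\pi y/2)}{4y\cosh^2(\pi y/2)},$$
with the limiting value understood at $y=0$. The evaluation comes from differentiating $\int_0^\infty\frac{\sin y\xi}{\sinh\xi}d\xi=\frac\pi2\tanh\frac{\pi y}2$ twice. This is a differentiated form of the $\operatorname{sech}^2$ law proved in \cite{BD,DM}. The limit is positive, so \eqref{goal} holds here too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{equal}]
The listed equalities are contained in Table \ref{tab}. Conversely, Theorem \ref{mono} leaves only finitely many solutions with $m\ge13$. There are finitely many triples $(r,s,m)$ with $m\le12$, so by Theorem \ref{main} we may assume that $L=N(r,m,n)-N(s,m,n)$ is classical. Up to a multiple of \eqref{total}, write
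$$L=\sum_{d\in\{5,7,8,9,10,11,12\}}L^{(d)},$$
where $L^{(d)}$ is a rational combination of the classical identities with modulus $d$.

Away from $x=0$, the functions $V$ of these summands have disjoint supports. Here we use that $L^{(12)}$ has $V=0$, and that $L^{(10)}$ involves only denominator $10$. Since $L$ has $V=0$, all these functions vanish away from $0$. Hence $L^{(10)}=L^{(11)}=0$, and after adjusting by \eqref{total} every $L^{(d)}$ involves ranks alone.

For $d=8,9,12$, the description of the rows in the proof of Lemma \ref{reduce} shows that $L^{(d)}$ is a multiple of the single rank identity in its row. It follows that for each $d\in\{5,7,8,9,12\}$, a nonzero $L^{(d)}$ has $U(1/d)\ne0$. No other summand contributes at $1/d$, so such a $d$ divides $m$.

On the other hand, $L$ itself has
$$mU(1/m)=\cos(2\pi r/m)-\cos(2\pi s/m)\ne0,$$
so $m$ divides some $d$ with $L^{(d)}\neq0$. Therefore $m\in\{5,7,8,9,12\}$ and $L=L^{(m)}$. The equality $N_r=N_s$ is thus a consequence of \eqref{total} and a single row of Table \ref{tab}. Reading off such consequences row by row gives the list in the theorem.
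\end{proof}

\end{document}
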